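# The number of graphs on surfaces of growing genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a surface, orientable or not, whose Euler genus $h$ depends on $n$. We show that for $h=o(n)$ the number of labelled $n$-vertex graphs embeddable on $S$ is $(\gamma+o(1))^n\,h!\,n!$, where $\gamma$ is the planar growth constant, and we prove the analogous formula for unlabelled graphs. Hence these graphs have the planar growth constant if and only if $h=o(n/\ln n)$, which closes a gap left by McDiarmid and Saller. For $n\ll h\ll n^2$ we determine both numbers up to a factor $e^{o(h)}$, except at the scales $h=\Theta(n^{1+1/k})$, at each of which the formula changes. We also determine the typical number of edges in the sparse ranges.

## 1. Introduction

The number $p(n)$ of labelled planar graphs on $n$ vertices satisfies $(p(n)/n!)^{1/n}\to\gamma$, as shown by McDiarmid, Steger, and Welsh [16]. Giménez and Noy [10] found its precise asymptotics and the value $\gamma\approx27.23$. For unlabelled planar graphs, Denise, Vasconcellos, and Welsh [6] proved that their number $\tilde p(n)$ satisfies $\tilde p(n)^{1/n}\to\tilde\gamma$ for some constant $\tilde\gamma$.

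McDiarmid [13] showed that both growth constants are the same on every fixed surface. Precise asymptotics for labelled graphs of fixed genus are due to Chapuy et al. [5] and to Bender and Gao [2]. Cubic graphs of fixed genus were counted by Fang, Kang, Moßhammer, and Sprüssel [9].

Surfaces whose Euler genus $h$ grows with $n$ were studied by McDiarmid and Saller [14, 15]. They proved that the growth constant is still $\gamma$ if $h=o(n/\ln^3n)$, and that this forces $h=o(n/\ln n)$. The range in between was left open. For $h=O(n)$ they determined the number of graphs up to a factor $e^{O(n)}$.

For larger $h$, their general bounds are $(n^2/h)^hn!$ from below and $h^hn!$ from above, up to factors $e^{O(n+h)}$. They obtained further lower bounds from the genus of random graphs [1, 19]. For polynomially large $h/n$, these match the logarithm of the upper bound only when $h$ is close to one of the powers $n^{1+1/k}$. In this paper we close the gaps in both the sublinear and the superlinear range.

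### 1.1. Main results

Let $S=S(n)$ be a surface of Euler genus $h=h(n)$. We write $g_S(n)$ and $u_S(n)$ for the numbers of labelled and unlabelled simple $n$-vertex graphs embeddable on $S$. Clearly $g_S(n)/n!\le u_S(n)\le g_S(n)$.

Our first result covers all sublinear genera.

**Theorem 1.1.** *If $h=o(n)$, then*
$$g_S(n)=(\gamma+o(1))^n\,h!\,n!\qquad\text{and}\qquad u_S(n)=(\tilde\gamma+o(1))^n\,h!.$$

The new part is the upper bound. It tells us exactly when a growth constant exists.

**Corollary 1.2.** *Each of $(g_S(n)/n!)^{1/n}$ and $u_S(n)^{1/n}$ has a finite limit if and only if $(h\ln n)/n$ has a finite limit $c$. The limits are then $e^c\gamma$ and $e^c\tilde\gamma$. In particular, they equal the planar constants if and only if $h=o(n/\ln n)$.*

For superlinear genus, orientability matters. Put $\omega=1$ if $S$ is orientable and $\omega=2$ otherwise. For $3\le k\le\infty$, let $z_k\in[\frac12,1]$ be the root of $\sum_{i=1}^{k-2}z^i=1$, and set
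$$a_k=\frac{z_k^2}2-\sum_{\ell=3}^k\frac{z_k^\ell}{\ell},\qquad \mu_k=\frac{z_k^2}{2a_k}.$$
Thus $a_k$ is the maximum of $z^2/2-\sum_{\ell=3}^kz^\ell/\ell$ over $z>0$, and it decreases to $a_\infty=\frac34-\ln2$.

| $k$ | $3$ | $4$ | $5$ | $\infty$ |
|---|---|---|---|---|
| $1/a_k$ | $6$ | $13.19$ | $15.90$ | $17.59$ |
| $\mu_k$ | $3$ | $2.52$ | $2.35$ | $2.20$ |

**Theorem 1.3.** *Both $g_S(n)/n!$ and $u_S(n)$ are of the form*

1. *$(\omega/a_\infty+o(1))^h\,h!$ if $n\ll h\le n^{1+o(1)}$;*
2. *$(\omega/a_k+o(1))^h\,h!$ if $n^{1+1/k}\ll h\ll n^{1+1/(k-1)}$ for a fixed integer $k\ge3$;*
3. *$\big((1+o(1))\,en^2/(6h)\big)^{3h}$ if $n^{3/2}\ll h\ll n^2$.*

We do not determine the exponential rate when $h=\Theta(n)$ or $h=\Theta(n^{1+1/k})$. The following coarser estimate holds there too.

**Theorem 1.4.** *There is a constant $C$ such that, whenever $1\le h\le n^2$,*
$$C^{-(n+h)}\min\Big\{h,\frac{n^6}{h^3}\Big\}^h\le\frac{g_S(n)}{n!}\le u_S(n)\le C^{n+h}\min\Big\{h,\frac{n^6}{h^3}\Big\}^h.$$

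Our last result concerns typical graphs. Let $\kappa\approx2.213$ be the limiting ratio of edges to vertices in a random planar graph [10].

**Theorem 1.5.** *With probability tending to one, a uniformly random labelled $n$-vertex graph embeddable on $S$ has $(\kappa+o(1))n$ edges if $h=o(n)$. In Cases 1 and 2 of Theorem 1.3 it has $(\mu_\infty+o(1))h$ and $(\mu_k+o(1))h$ edges, respectively.*

### 1.2. Proof techniques

As in [9], which in turn builds on [5], upper bounds come from surgery: one cuts the surface and bounds the number of ways to undo the cut. Lower bounds come from maps that can be recovered from their graphs, a step that resembles the use of facewidth in those papers. Both steps take a different form when the genus grows.

For Theorem 1.1 we perform all cuts at once. The order of the cut edges along each resulting face is stored inside a slightly larger planar graph. What remains to be recorded is a one-vertex map with $o(n)$ edges, and this accounts for the factor $h!$.

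For Theorem 1.3, uniqueness of embeddings of large facewidth is no longer available. Instead we recognise faces as short induced cycles. This works for faces of length at most $k$ as long as $h\ll n^{1+1/(k-1)}$. Conversely, if $h\gg n^{1+1/k}$, a surgery at the vertices shows that graphs with many longer faces are rare.

Section 2 collects basic facts, and Section 3 contains our results on maps. In Section 4 we pass to graphs and prove the main theorems. An entropy bound is proved in the appendix.

## 2. Preliminaries

Graphs are simple unless called multigraphs. We write $x\ll y$ for $x=o(y)$. Implicit constants may depend on $k$. We often use the fact that a set of size $O(x)$ has $e^{o(x)}$ subsets or multisubsets of size $o(x)$.

### 2.1. Maps and surgeries

A *map* is a multigraph with a 2-cell embedding of each component on its own surface. It is described by a cyclic order of the half-edges at each vertex and a sign on each edge. Deleting edges means restricting these data. A *corner* is the sector between two consecutive half-edges.

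A map with $c$ components, $v$ vertices, $m$ edges, and $f$ faces has *Euler genus* $2c-v+m-f$. It is *planar* if this number is zero. It is *admissible* if it is orientable or $\omega=2$. The following facts are standard [17].

**Proposition 2.1.**

1. *An $n$-vertex graph embeddable on $S$ has at most $3(n+h)$ edges and underlies an admissible map of Euler genus at most $h$. The graph of an admissible map of Euler genus less than $h$ is embeddable on $S$.*
2. *The Euler genus does not increase if we delete an edge, contract a non-loop edge, join two components by an edge, or replace a vertex by a path or cycle whose vertices receive consecutive intervals of its half-edges. Identifying two vertices increases it by at most two. All these operations can be performed so as to preserve orientability.*

### 2.2. Glueing polygons

Consider a list of oriented polygons with $2m$ sides in total, each polygon having a distinguished corner. A *glueing* pairs up the sides and identifies each pair. For $\omega=2$ both identifications of a pair are allowed. For $\omega=1$ only the one compatible with the orientations is allowed. There are $\omega^m(2m-1)!!$ glueings, and each is an admissible map. The next lemma rests on this classical count (see [3]).

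**Lemma 2.2.** *Let $w_\ell\ge0$ for $\ell\ge1$, let $0<z\le1$, and suppose that $a:=z^2/2-\sum_\ell w_\ell z^\ell/\ell>0$. Consider the isomorphism classes of connected admissible maps with $m\ge1$ edges, $f\le m$ marked faces, and any number of unmarked faces. Give each class a factor $w_\ell$ for every marked face of length $\ell$. With $r=m-f$, their total weight is at most*
$$4m\,(\omega/a)^r\,r!\,B,\qquad\text{where }B=\mathbb P\big(\mathrm{Bin}(m,2a/z^2)=r\big)\le1.$$

*Proof.* Given such a map, order its marked faces, order its unmarked faces, and distinguish a corner in each face. If $\omega=2$, also orient each face. If $\omega=1$, use a fixed orientation of the surface. These choices produce a glueing. Two choices produce the same glueing only if they differ by an automorphism, and there are at most $4m$ automorphisms.

Put $\varphi(x)=\sum_\ell w_\ell x^\ell/\ell$. Since $\exp(\sum_\ell x^\ell/\ell)=1/(1-x)$, the total weight is at most
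$$4m\,\omega^{m-f}(2m-1)!!\,[x^{2m}]\frac{\varphi(x)^f}{f!\,(1-x)}\le4m\,\omega^r\,2^mm!\,\frac{\varphi(z)^f}{f!\,z^{2m}}.$$
The right-hand side equals $4m\,\omega^rr!\binom mr\varphi(z)^f(z^2/2)^{-m}$. As $a+\varphi(z)=z^2/2$, this is the stated bound. ∎

**Corollary 2.3.** *At most $e^{O(s)}h!$ perfect matchings of $\{1,\dots,2s\}$ admit signs for which the one-vertex map with cyclic order $(1,\dots,2s)$ has Euler genus at most $h$.*

*Proof.* If the Euler genus is $j$, then $j\le\min\{s,h\}$ and there are $s+1-j$ faces. Mark all but one of them. Apply Lemma 2.2 with $\omega=2$, $z=\frac12$, and all $w_\ell=\frac18$, so that $r=j$ and $a=(1-\ln2)/8$. Each class has weight at least $8^{-s}$ and yields at most $4s$ matchings. Now sum over $j$. ∎

## 3. Maps of large genus

### 3.1. Cutting a map open

The first lemma is a version of the planarisation theorem of Djidjev and Venkatesan [7]. We need the inherited map to be planar, also on non-orientable surfaces, so we give a proof. It uses a greedy homology basis in the spirit of [8].

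**Lemma 3.1.** *Let $M$ be a map with $m$ edges, maximum degree at most $d$, and Euler genus at most $h$. For every integer $t\ge1$ there is a set $Y$ of at most $m/t+2dht$ edges such that $M-Y$ is a planar map with as many components as $M$.*

*Proof.* Take a breadth-first spanning forest. For some residue class modulo $t$, at most $m/t$ edges join depths $i$ and $i+1$ with $i$ in this class. Delete these edges.

The depth of an edge is the larger depth of its ends. Go through the non-forest edges of $M$ in order of increasing depth. Select an edge if the $\mathbb Z_2$-homology class of its fundamental cycle is not spanned by the earlier ones. At most $h$ edges are selected. For each end $x$ of a selected edge, delete all edges at $x$ and at its $t-1$ nearest ancestors. This removes at most $2dht$ further edges. Call the resulting map $M'$.

Let $C$ and $C'$ be cycles, possibly equal, in one component of $M'$. The depths in this component lie in an interval $(b-t,b]$. Hence $C$ is homologous in $M$ to a sum of fundamental cycles of selected edges of depth at most $b$. Every vertex of depth greater than $b-t$ on one of these cycles is isolated in $M'$. They are therefore all disjoint from $C'$, so $C$ and $C'$ have intersection number zero modulo $2$.

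This number depends only on a neighbourhood of $C\cup C'$, so it also vanishes in $M'$. The intersection form of a closed surface is non-degenerate, and so every surface of $M'$ is a sphere. Finally, restore deleted edges one at a time as long as they join different components. ∎

Cut each edge of $Y$ at its midpoint. This gives a planar map $M^\circ$ with $2|Y|$ new vertices of degree one. We call them *tips*. The edges of $Y$ define a perfect matching of the tips.

**Lemma 3.2.** *List the tips face by face. Take the faces of $M^\circ$ in any order, and take the tips of each face in boundary order, starting anywhere and in either direction. With respect to this list, the matching of the tips is one of those counted in Corollary 2.3.*

*Proof.* Let $s=|Y|\ge1$. Suppose that $M^\circ$ has $f_0$ faces, of which $b$ contain tips. Form a map $K$ with one vertex for each of these $b$ faces. The half-edges at this vertex are the tips of the face in boundary order, and the edges of $K$ are given by the matching. Choose the signs so that the two sides of each tip are joined to those of its partner as in $M$.

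If $K$ has $f_K$ faces, then $M$ has $f_0-b+f_K$ faces. The planar map $M-Y$ has $f_0$ faces, so the Euler genus of $M$ is $s+b-f_K$. Thus $f_K\ge s+b-h$.

We may reverse the order at any vertex of $K$ if we adjust the signs. Now merge the $b$ vertices by concatenating their lists. Each merge amounts to inserting an edge and contracting it, and so loses at most one face. The resulting one-vertex map has at least $s+1-h$ faces. Its Euler genus is therefore at most $h$. ∎

### 3.2. Random glueings

Fix $k\ge3$ and $\omega\in\{1,2\}$, and let $h\to\infty$. Put $h'=h-\lceil h/\ln^{3/2}h\rceil$. For $3\le\ell\le k$ take
$$f_\ell=2\Big\lfloor\frac{h'z_k^\ell}{2\ell a_k}\Big\rfloor$$
polygons with $\ell$ sides. Let $f$ be the total number of polygons and $2m$ the total number of sides. Since $\sum_{\ell=3}^kz_k^\ell=z_k^2$, we have
$$m=\mu_kh'+O(1)\qquad\text{and}\qquad h'-O(1)\le m-f\le h'.$$
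Set $\Gamma=\prod_\ell f_\ell!\,(\omega\ell)^{f_\ell}$. Stirling's formula gives
$$\frac{\omega^m(2m-1)!!}{\Gamma}=e^{O(\ln h)}\Big(\frac{\omega h'}{ea_k}\Big)^{h'}=e^{o(h)}\Big(\frac\omega{a_k}\Big)^hh!.\tag{1}$$

Let $D_0=\lceil\ln^3h\rceil$. A *route* consists of a directed side of a polygon and integers $t_1,\dots,t_j$, where $1\le j\le k$ and $|t_i|\le D_0$. In a glueing $X$ it determines a walk $e_1,\dots,e_{j+1}$. The edge $e_1$ contains the given side. We obtain $e_{i+1}$ from $e_i$ by turning through $|t_i|$ corners at the head of $e_i$. The sign of $t_i$ gives the direction of the turn, relative to an orientation carried along from the first polygon.

While following a route, we expose the pair of sides forming each edge that we traverse or turn across. The route is *bad* if a newly exposed partner side ever belongs to a polygon that has already been met.

If the route is not bad, the polygons met are glued along the exposed pairs in a tree-like way. They then form a dissected polygon $\Pi$, that is, a 2-connected simple outerplane graph. Its inner edges correspond bijectively to the exposed edges of $X$.

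We call a glueing *good* if it has at most $\sqrt h$ bad routes.

**Lemma 3.3.** *A proportion $1-o(1)$ of all glueings are good. A good glueing has $O(h/\ln^3h)$ vertices and Euler genus at most $h'+O(h/\ln^3h)$.*

*Proof.* A route exposes at most $kD_0+1$ pairs. In a uniformly random glueing, each exposure hits a polygon already met with probability $O(D_0/m)$. There are $O(mD_0^k)$ routes, so the expected number of bad routes is $O(D_0^{k+2})$. Markov's inequality gives the first statement.

A route that turns once around a vertex is bad, because $\Pi$ has no interior vertex. A good glueing thus has at most $\sqrt h$ vertices of degree at most $D_0$, and $v\le\sqrt h+2m/D_0$ vertices in all. It has at most $v$ components, so its Euler genus is at most $v+m-f$. ∎

Let $X$ be good and let $D\le D_0$. At each vertex of $X$, *cut* at least one corner, so that the half-edges fall into intervals of size at most $D$. Let $H$ be the multigraph whose vertices are these intervals and whose edges are those of $X$.

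A face is *intact* if none of its corners is cut. Distinct intact faces have distinct boundaries in $H$, since two consecutive half-edges of an interval determine the corner between them. A cycle of length at least three is *induced* if no edge joins two of its non-consecutive vertices.

**Lemma 3.4.**

1. *$H$ has at most $\sqrt h$ cycles of length one or two.*
2. *At most $\sqrt h$ induced cycles of $H$ of length at most $k$ do not bound an intact face.*
3. *At most $2\sqrt h$ intact faces are not bounded by an induced cycle of $H$.*

*Proof.* A closed walk $e_1,\dots,e_j$ in $H$ with $j\le k$ gives a route with $e_{j+1}=e_1$, all of whose turns stay inside intervals. The route determines the walk. Thus at most $\sqrt h$ such walks have bad routes.

Suppose that the route is not bad. Split the vertices of $\Pi$ at all cut corners, obtaining $\Pi'$. Each split opens the corresponding polygon into the outer face. So $\Pi'$ is a simple outerplane graph whose inner faces are the intact polygons of $\Pi$. It maps homomorphically to $H$, and our walk lifts to $\Pi'$. The lift is closed, because only one inner edge of $\Pi$ lies over $e_1=e_{j+1}$.

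A cycle of $H$ therefore lifts to a cycle of $\Pi'$, which has length at least three. If the cycle is induced, its lift has no chord and bounds an inner face. This proves 1 and 2.

Now let an intact face fail to be bounded by an induced cycle. Then two of its corners lie at the same vertex of $H$, or two non-consecutive corners lie at adjacent vertices. Walk along the face from one of these corners to the other, and in the second case return along the joining edge. This closed walk cannot lift to a closed walk, because the faces of $\Pi$ are induced cycles. Its route is therefore bad. Its first edge lies on at most two faces, which proves 3. ∎

In each application we fix one choice of cuts for every good $X$. A *labelling* is a function $\lambda\colon V(H)\to[n]$. Identifying vertices with equal labels gives a multigraph $H^\lambda$ on $[n]$. Each face of $X$ defines a cyclic word of directed edges of $H^\lambda$, up to reversal. We call these the *face words*.

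**Lemma 3.5.** *At most $e^{o(h)}\Gamma$ pairs $(X,\lambda)$ with $X$ good yield a given multigraph with given face words.*

*Proof.* The pair is determined once we assign the polygons to the words and choose a starting corner and a direction for each word. For $\omega=2$ there are at most $\Gamma$ choices. For $\omega=1$ the directions must be coherent, which leaves two possibilities per component of $X$. By Lemma 3.3 there are $o(h)$ components. ∎

## 4. Graphs

### 4.1. Upper bounds

**Proposition 4.1.** *If $h=o(n)$, then $g_S(n)\le e^{o(n)}\gamma^nh!\,n!$ and $u_S(n)\le e^{o(n)}\tilde\gamma^nh!$.*

*Proof.* Put $t=\lceil(n/(h+1))^{1/3}\rceil$, so that $t\to\infty$. Let $G$ be embeddable on $S$, and take a map of $G$ of Euler genus at most $h$.

Replace each vertex of degree $d>t$ by a path on $\lceil d/t\rceil$ vertices, each receiving at most $t$ consecutive half-edges. The first vertex of the path keeps the name of the original vertex. Let $Z$ be the set of edges of these paths, so that $|Z|=O(n/t)$. The resulting map $M$ is simple and has maximum degree at most $t+2$.

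Lemma 3.1 gives a set $Y$ of $O(n/t+ht^2)=O(n/t)$ edges. Cut them to obtain $M^\circ$, and let $W$ be the set of tips. Inside each face of $M^\circ$, join the tips by a path in boundary order. The result is a simple planar graph $P$ with $N=n+O(n/t)$ vertices.

The *code* of $G$ consists of $P$, the sets $Z$ and $W$, and the matching on $W$. It determines $G$. Indeed, each tip has a unique neighbour outside $W$. We join these neighbours for each matched pair, delete $W$, and contract $Z$.

Given $P$, there are $e^{o(n)}$ choices for $Z$ and $W$. The set $W$ induces a union of paths, which we list by some fixed rule. By Lemma 3.2 and Corollary 2.3, at most $e^{o(n)}h!$ matchings can occur. Hence
$$u_S(n)\le e^{o(n)}h!\sum_N\tilde p(N)=e^{o(n)}\tilde\gamma^nh!.$$

If $G$ is labelled, give the new vertices the labels $n+1,\dots,N$. The $(N-n)!$ ways of doing so give distinct codes. To see this, note that a vertex on a path of $Z$ is identified by the original vertex on that path and its distance from it. As $M$ is simple, a tip is identified by its own neighbour outside $W$ together with that of its partner. Therefore
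$$g_S(n)\le e^{o(n)}h!\sum_N\frac{p(N)}{(N-n)!}=e^{o(n)}h!\,n!\sum_N\binom Nn\gamma^N=e^{o(n)}\gamma^nh!\,n!.\qquad∎$$

**Proposition 4.2.**

1. *For every fixed $0<\delta\le\frac1{20}$ and all $h$,*
$$u_S(n)\le\Big(\frac{\omega}{a_\infty-5\delta/8}\Big)^hh!\,\exp\big(O_\delta(n\ln(2+h/n))\big).$$
2. *For every fixed $k\ge3$ and $n\le h\le n^2$,*
$$u_S(n)\le(\omega/a_k)^h\,h!\,\exp\big(O(nh^{1/(k+1)})\big).$$

*Proof.* Add a new vertex and join it to one vertex of each component. At the cost of a factor $\nu:=n+1$, it suffices to count connected unlabelled graphs on $\nu$ vertices that underlie an admissible map of some Euler genus $j\le h$. Fix one such map for each graph. It has $m\le3(n+h)$ edges, and for $n\ge2$ all its faces have length at least three.

For 1, contract a spanning tree. This gives a one-vertex map with $m-n$ edges and $m-n+1-j$ faces. At most $2n$ of these faces have length less than three. Mark all faces but one. Apply Lemma 2.2 with $z=\frac12$, $w_1=w_2=\delta$, and $w_\ell=1$ for $\ell\ge3$. Then $r=j$ and $a=a_\infty-5\delta/8$, so there are at most
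$$4m\,\delta^{-2n}(\omega/a)^j\,j!\,B\tag{2}$$
such one-vertex maps. (If $m=n$, there is just one.)

A walk around the spanning tree meets $2m$ half-edges. The graph is determined by a root of the one-vertex map, the positions of the $2n$ tree half-edges in this walk, and a plane tree with $n$ edges. This gives at most $4m\binom{2m}{2n}4^n$ possibilities. Summing over $m$ and $j$ proves 1.

For 2, mark the faces of length at most $k$. Let $f$ be their number, and let $L$ be the total length of the other faces. Euler's formula gives
$$r:=m-f\le h+n+\frac L{k+1}.\tag{3}$$

Suppose that a vertex $x$ has $L_x\ge1$ corners in unmarked faces. These corners divide its half-edges into $L_x$ intervals. Rearrange the intervals in any of the $(L_x-1)!$ cyclic orders, keeping their directions and all signs. This preserves the graph, admissibility, and every marked face. By convexity of $y\ln y$, the number of outcomes over all vertices is
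$$\prod_{x:\,L_x\ge1}(L_x-1)!\ge\nu^{-\nu}\prod_x(L_x/e)^{L_x}\ge\nu^{-\nu}\Big(\frac L{e\nu}\Big)^L.$$
At most $2^\nu\nu!$ of the outcomes lie in any one isomorphism class.

Apply Lemma 2.2 with $z=z_k$, with $w_\ell=1$ for $3\le\ell\le k$, and with $w_\ell=0$ otherwise. The number of graphs with given $m$, $f$, and $L$ is at most
$$e^{O(n\ln n)}\Big(\frac{e\nu}L\Big)^L(\omega/a_k)^r\,r!\,B,\tag{4}$$
where the factor involving $L$ is $1$ if $L=0$. By (3) and $r\le6h$, there is a constant $C$ such that (4) is at most
$$e^{O(n\ln n)}\Big(\frac{e\nu(Ch)^{1/(k+1)}}L\Big)^L(\omega/a_k)^h\,h!\,B.\tag{5}$$
Since $(ey/L)^L\le e^y$ for all $y>0$, summing over the polynomially many values of $m$, $f$, and $L$ proves 2. ∎

### 4.2. Lower bounds

For small genus a simple construction suffices. Bounds of this kind already appear in [14].

**Lemma 4.3.** *Let $h\le n$ and $s=\max\{h-1,0\}$. Then*
$$g_S(n)\ge256^{-s}(s!)^2\,p(n-s)\qquad\text{and}\qquad u_S(n)\ge256^{-s}s!\,\tilde p(n-s)/n.$$

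*Proof.* We may assume that $s\ge1$. Take a directed Hamilton path on $[s]$ and a permutation $\pi$ of $[s]$. Form the graph consisting of the path and all edges $\{i,\pi(i)\}$ with $i\ne\pi(i)$. It is connected and has at most $2s-1$ edges, so each of its orientable maps has Euler genus at most $s<h$.

The path and $\pi$ can be recovered from four bits per edge. We thus obtain at least $256^{-s}(s!)^2$ labelled graphs, in at least $256^{-s}s!$ isomorphism classes. Add a disjoint planar graph on $n-s$ vertices. In the unlabelled case each union arises at most $n$ times. ∎

For larger genus we use the glueings of Section 3.2.

**Proposition 4.4.** *Fix $k\ge3$. If $n\le h=O(n^{1+1/(k-1)})$, then $g_S(n)\ge e^{-O(h)}h!\,n!$. If $n\ll h\ll n^{1+1/(k-1)}$, then*
$$g_S(n)\ge e^{-o(h)}(\omega/a_k)^h\,h!\,n!.$$

*Proof.* Let $X$ be a good glueing.

*Case 1: $h\le n\ln^2n$.* Put $D=\lceil4m/n\rceil\le D_0$. By Lemma 3.3, $X$ has $o(n)$ vertices. We can thus cut it into at most $2m/D+o(n)\le n$ intervals of size at most $D$. Since $2m\ge n$, further cuts bring the number of intervals to exactly $n$.

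Let $\lambda$ be any of the $n!$ bijective labellings. Add to $H^\lambda$ an edge between any two cyclically consecutive intervals at a vertex of $X$, and let $G$ be the underlying simple graph. Its maximum degree is at most $D+2$. By Proposition 2.1 and Lemma 3.3, it is embeddable on $S$.

We now recover $H^\lambda$ and the face words from $G$.

- To obtain $H^\lambda$, we delete at most $n$ edges and add at most $\sqrt h$ loops or parallel edges.
- To find the intact faces bounded by induced cycles, we discard at most $\sqrt h$ of the at most $f+\sqrt h$ induced cycles of length at most $k$.
- At most $n+2\sqrt h\le2n$ faces remain. We choose the multiset of their first edges in at most $\binom{2m+2n}{2n}$ ways. Each further edge of a face word starts at the head of the previous edge or at one of its neighbours in $G$. This leaves $O(D^{2k})$ choices per face.

In total there are $\exp(O(n\ln(2+h/n))+o(h))$ possibilities. By (1) and Lemmas 3.3 and 3.5,
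$$g_S(n)\ge(\omega/a_k)^h\,h!\,n!\,\exp\big(-O(n\ln(2+h/n))-o(h)\big).$$
This gives both statements in Case 1.

*Case 2: $h>n\ln^2n$.* Now $n!=e^{o(h)}$, so one suitable labelling for each $X$ will be enough. Put $D=\lceil\ln^2h\rceil$ and cut each vertex of degree $d$ into $\lceil d/D\rceil$ intervals. There are $O(h/\ln^2h)$ intervals, and at most as many faces are not intact.

For any labelling $\lambda$, let $G$ be the simple graph underlying $H^\lambda$. By Proposition 2.1, it underlies an admissible map of Euler genus at most $h'+O(h/\ln^2h)<h$. So $G$ is embeddable on $S$.

Choose the labels independently and uniformly from $[n]$. A pair of distinct vertices $x,y$ of $H$ is *spoilt* if $\lambda(x)=\lambda(y)$, or if an edge of $H$ whose set of ends is not $\{x,y\}$ receives the labels $\lambda(x),\lambda(y)$. Distinguishing whether this edge meets $\{x,y\}$, we obtain
$$\mathbb P(\{x,y\}\text{ is spoilt})=O(D/n+m/n^2).\tag{6}$$

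A *break* of a cycle of $H^\lambda$ is a vertex at which the two edges of the cycle have different ends in $H$. A cycle of length $j\le k$ with $b\ge1$ breaks comes from $b$ paths of $H$. These can be chosen in $O(m^bD^{j-b})$ ways, and then $b$ disjoint pairs of vertices must receive equal labels. The expected number of such cycles is therefore
$$O\big((m/n)^bD^{j-b}\big).\tag{7}$$

Call a face *visible* if it is intact and bounded by an induced cycle of $H$, none of its edges has a parallel edge in $H$, and no pair of its vertices is spoilt. Visible faces give distinct induced cycles of $G$. Each edge of such a cycle comes from a unique edge of $H^\lambda$.

**Claim.** *There is a labelling for which*

- *$H^\lambda$ has $O(h/\ln^2h)$ more edges than $G$;*
- *$O(h/\ln^2h)$ faces are not visible; and*
- *at most $E=O(h/\ln^2h+(h/n)^k)$ induced cycles of $G$ of length at most $k$ do not come from visible faces.*

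As $h=O(n^{3/2})$, the probability in (6) is $O(n^{-1/2})$. Together with Lemma 3.4, this gives the first two bounds in expectation. For the third, lift an induced cycle of $G$ to $H^\lambda$. If the lift has no break, it is an induced cycle of $H$. Up to $\sqrt h$ exceptions it then bounds a face, which is visible or is counted by the second bound. By (7), the expected number of lifts with breaks is $O((m/n+D)^k)$. Markov's inequality now proves the claim.

Fix such a labelling for each good $X$. Given $G$, we can list the additional edges of $H^\lambda$ and the words of the invisible faces in
$$h^{O(h/\ln^2h)}=e^{o(h)}$$
ways. To find the visible faces, we discard at most $E$ out of at most $f+E$ induced cycles.

If $h=O(n^{1+1/(k-1)})$, then $E=O(h)$ and there are $e^{O(h)}$ choices. If $h\ll n^{1+1/(k-1)}$, then $E=o(h)$ and there are $e^{o(h)}$ choices. Both statements follow from (1) and Lemmas 3.3 and 3.5. ∎

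Beyond $n^{3/2}$, most triangles of $G$ are not faces. We then bound the number of ways to choose the faces by the following form of a result of Luria [12]. A proof is given in the appendix.

**Lemma 4.5.** *Consider a 3-uniform hypergraph with $3F$ vertices and at most $\Delta F$ edges, any two of which share at most one vertex. As $\Delta\to\infty$, it has at most $((1+o(1))\Delta/e^2)^F$ perfect matchings.*

**Proposition 4.6.** *If $n^{3/2}\ll h\ll n^2$, then $g_S(n)\ge e^{-o(h)}\big(en^2/(6h)\big)^{3h}$.*

*Proof.* Use the construction of Case 2 with $k=3$ and with orientable glueings, whether or not $S$ is orientable. The graphs $G$ are again embeddable on $S$, and (6) and (7) remain valid. We have $f=2m/3=2h-o(h/\ln h)$. Put
$$\Delta=4m^2/n^3=(1+o(1))\,36h^2/n^3,$$
which tends to infinity.

Let $T$ be the number of directed triangles of $H^\lambda$. Those with three breaks contribute at most $(2m)^3/(3n^3)=f\Delta$ to $\mathbb ET$. By (7) and Lemma 3.4, the others contribute $o(f\Delta)$. By (6) and Lemma 3.4, the expected number of edges that have a parallel edge is $o(h)$. The expected number of loops is at most $\sqrt h+m/n$.

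For each fixed $\eta>0$, Markov's inequality shows that $T\le(1+\eta)f\Delta$ with probability bounded away from zero. Letting $\eta$ tend to zero slowly, we find for each good $X$ a labelling with $T\le(1+o(1))f\Delta$, with $o(h)$ edges that have a parallel edge, and with at most $h/\ln^2h$ loops.

Given $G$, there are then $e^{o(h)}$ possibilities for $H^\lambda$. The oriented faces partition its directed edges. We choose them in three steps.

- The $O(h/\ln^2h)$ faces that are not intact or contain a loop can be listed in $e^{o(h)}$ ways. All other faces are directed triangles.
- Among these, $j=o(h)$ contain an edge that has a parallel edge. They can be chosen in at most $(eT/j)^j\le\Delta^je^{o(h)}$ ways.
- The remaining $F=f-o(h)$ faces form a perfect matching in the hypergraph of directed triangles on the unused directed edges. Two of these triangles share at most one directed edge. Lemma 4.5 gives at most $(\Delta/e^2)^Fe^{o(h)}$ choices.

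As $j+F\le f$, there are at most $(\Delta/e^2)^fe^{o(h)}$ choices in total. Using (1) with $\omega=1$ and $a_3=\frac16$, together with Lemmas 3.3 and 3.5, we obtain
$$g_S(n)\ge e^{-o(h)}\Big(\frac{6h}e\Big)^h\Big(\frac{e^2n^3}{36h^2}\Big)^{2h}=e^{-o(h)}\Big(\frac{en^2}{6h}\Big)^{3h}.\qquad∎$$

### 4.3. Proofs of Theorem 1.1 and Corollary 1.2

The upper bounds in Theorem 1.1 are Proposition 4.1. The lower bounds follow from Lemma 4.3, because $s=o(n)$ implies $s!\,(n-s)!=e^{-o(n)}n!$.

If $(h\ln n)/n\to c<\infty$, then $\ln h!=(c+o(1))n$, and Theorem 1.1 gives the limits $e^c\gamma$ and $e^c\tilde\gamma$. Suppose that $(h\ln n)/n\to\infty$. For every fixed $c$ and large $n$, all graphs embeddable on an orientable surface of Euler genus $(c+o(1))n/\ln n$ are then embeddable on $S$. So both $n$-th roots tend to infinity. Applying these two observations to subsequences proves the corollary. ∎

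### 4.4. Proofs of Theorems 1.3, 1.4, and 1.5

*Proof of Theorem 1.3.* It suffices to bound $u_S(n)$ from above and $g_S(n)/n!$ from below.

In Case 1, use Proposition 4.2(1) with $\delta\to0$ and Proposition 4.4 with $k\to\infty$. In Case 2, use Propositions 4.2(2) and 4.4, noting that $h\gg n^{1+1/k}$ is equivalent to $nh^{1/(k+1)}\ll h$.

In Case 3 we have $n!=e^{o(h)}$. The lower bound is Proposition 4.6, and the upper bound follows from
$$g_S(n)\le\sum_{m\le3(n+h)}\binom{\binom n2}m\le\Big(\frac{en^2}{6h}\Big)^{3h+3n}.\qquad∎$$

*Proof of Theorem 1.4.* By passing to subsequences, we may assume that $n\to\infty$ and that one of the following four cases holds.

For $h\le n$, use Proposition 4.2(1) and Lemma 4.3 with $p(n-s)\ge(n-s)!/2$. For $n\le h=O(n^{3/2})$, use Proposition 4.2(1) and Proposition 4.4 with $k=3$. For $n^{3/2}\ll h\ll n^2$, use Theorem 1.3. For $h=\Theta(n^2)$, the bounds $\frac12\le g_S(n)/n!\le u_S(n)\le2^{n^2}$ suffice. ∎

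*Proof of Theorem 1.5.* Fix $\varepsilon>0$ and suppose first that $h=o(n)$. Giménez and Noy [10] showed that only an exponentially small proportion of the labelled planar graphs on $N$ vertices have a number of edges outside $(\kappa\pm\varepsilon)N$. In the proof of Proposition 4.1, the numbers of edges of $G$ and $P$ differ by $o(n)$. If we restrict that proof to graphs whose number of edges lies outside $(\kappa\pm2\varepsilon)n$, we thus gain a factor $e^{-\Omega(n)}$. By Theorem 1.1, these graphs are negligible.

In Case 2 of Theorem 1.3, we return to the proof of Proposition 4.2(2). The added vertex contributes only $o(h)$ edges. By (5), the terms with $L>\varepsilon h$ sum to $(o(1))^hh!$. By (4), so do the terms with $r<(1-\varepsilon)h$. All other terms satisfy $|r-h|\le2\varepsilon h$, by (3). If such a term has $|m/\mu_k-h|>3\varepsilon h$, then Hoeffding's inequality and $m\le6h$ give
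$$B\le\exp\big(-2(r-m/\mu_k)^2/m\big)\le e^{-\varepsilon^2h/3}.$$
After multiplication by $n!$, all these terms together are exponentially smaller than $g_S(n)$.

In Case 1 we argue in the same way with (2). The terms with $j<(1-\varepsilon)h$ are negligible. The binomial distribution now has parameters $m-n$ and $1/\mu_\infty-5\delta$. For $\delta<\varepsilon/60$, the remaining terms with $|m/\mu_\infty-h|>3\varepsilon h$ again have $B\le e^{-\varepsilon^2h/3}$. Choosing $\delta$ so small that also $a_\infty/(a_\infty-5\delta/8)<e^{\varepsilon^2/6}$ completes the proof. ∎

## References

[1] D. Archdeacon and D. A. Grable. The genus of a random graph. *Discrete Math.* 142 (1995), 21–37.

[2] E. A. Bender and Z. Gao. Asymptotic enumeration of labelled graphs by genus. arXiv:0912.4670.

[3] D. Bessis, C. Itzykson, and J.-B. Zuber. Quantum field theory techniques in graphical enumeration. *Adv. Appl. Math.* 1 (1980), 109–157.

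[4] R. Brooks and E. Makover. Random construction of Riemann surfaces. *J. Differential Geom.* 68 (2004), 121–157. (The random glueing model of Section 3.2, for triangles.)

[5] G. Chapuy, É. Fusy, O. Giménez, B. Mohar, and M. Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. *J. Combin. Theory Ser. A* 118 (2011), 748–777.

[6] A. Denise, M. Vasconcellos, and D. J. A. Welsh. The random planar graph. *Congr. Numer.* 113 (1996), 61–79.

[7] H. N. Djidjev and S. M. Venkatesan. Planarization of graphs embedded on surfaces. In *Proc. WG '95*, Lecture Notes in Comput. Sci. 1017, 62–72.

[8] J. Erickson and K. Whittlesey. Greedy optimal homotopy and homology generators. In *Proc. SODA 2005*, 1038–1046.

[9] W. Fang, M. Kang, M. Moßhammer, and P. Sprüssel. Cubic graphs and related triangulations on orientable surfaces. arXiv preprint, 2016.

[10] O. Giménez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. *J. Amer. Math. Soc.* 22 (2009), 309–329.

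[11] N. Linial and Z. Luria. An upper bound on the number of Steiner triple systems. *Random Structures Algorithms* 43 (2013), 399–406.

[12] Z. Luria. New bounds on the number of $n$-queens configurations. arXiv:1705.05225.

[13] C. McDiarmid. Random graphs on surfaces. *J. Combin. Theory Ser. B* 98 (2008), 778–797.

[14] C. McDiarmid and S. Saller. Classes of graphs embeddable in order-dependent surfaces. arXiv:2106.06775.

[15] C. McDiarmid and S. Saller. Random graphs embeddable in order-dependent surfaces. arXiv:2108.07666.

[16] C. McDiarmid, A. Steger, and D. J. A. Welsh. Random planar graphs. *J. Combin. Theory Ser. B* 93 (2005), 187–205.

[17] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[18] J. Radhakrishnan. An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A* 77 (1997), 161–164.

[19] V. Rödl and R. Thomas. On the genus of a random graph. *Random Structures Algorithms* 6 (1995), 1–12.

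## Appendix A. Proof of Lemma 4.5

We follow the entropy method of [11, 12, 18]. Let $\mathcal M$ be a uniformly random perfect matching. Give the vertices independent uniform values in $[0,1]$. Go through the vertices in decreasing order of value, revealing the edge of $\mathcal M$ at each.

A vertex $x$ provides information only if it comes first in its edge of $\mathcal M$. Given that its value is $t$, this has probability $t^2$. In that case its conditional entropy is at most $\ln N_x$, where $N_x$ counts the edges at $x$ whose vertices are all still uncovered.

Condition on $\mathcal M$, on $t$, and on $x$ coming first in its edge. Let $\{x,y,z\}$ be any other edge at $x$. Since two edges share at most one vertex, $x$, $y$, and $z$ lie in three different edges of $\mathcal M$. Thus $y$ and $z$ are both uncovered with probability $t^6$, and the conditional expectation of $N_x$ is at most $1+\deg(x)\,t^6$.

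The average degree is at most $\Delta$. By the chain rule and two applications of Jensen's inequality, the logarithm of the number of perfect matchings is at most
$$\sum_x\int_0^1t^2\ln\big(1+\deg(x)\,t^6\big)\,dt\le3F\int_0^1t^2\ln(1+\Delta t^6)\,dt.$$
Substituting $u=t^3$, the right-hand side becomes
$$F\int_0^1\ln(1+\Delta u^2)\,du=F\,(\ln\Delta-2+o(1)).\qquad∎$$
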